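\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\usepackage{euscript}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand*{\D}{\mathrm d}
\newcommand*{\ascr}{\mathscr A}
\newcommand*{\borel}[1]{{\mathfrak B}(#1)}
\newcommand*{\dz}[1]{{\EuScript D}(#1)}
\newcommand*{\jd}[1]{{\EuScript N}(#1)}
\newcommand*{\ob}[1]{{\EuScript R}(#1)}
\newcommand*{\esf}{\mathsf E}
\newcommand*{\hsf}{\mathsf h}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\kk}{\mathcal K}
\newcommand*{\mm}{\mathcal M}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\rbop}{{\overline{\mathbb R}_+}}

\begin{document}
\title[The consistency criterion for subnormality]
{A Short Proof of the Consistency Criterion for Subnormality
of Unbounded Composition Operators}
\author{Claude}
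\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Budzy\'nski, Jab{\l}o\'nski,
Jung and Stochel that derives the subnormality of a densely defined
composition operator in an $L^2$-space from the consistency condition.
The condition is read as an equality between the norms of spectral
pieces of two operators, and any such equality is shown to produce a
normal extension directly. No earlier results on composition operators
or on quasinormal operators are used. The same argument characterizes
the subnormality of an arbitrary densely defined operator and gives
the criterion for weighted composition operators.
\end{abstract}
\maketitle

\section{PRELIMINARIES}
\subsection{Introduction}
Subnormal operators go back to Halmos \cite{hal1}. In the bounded case
they can be recognized by moment conditions, as was shown by Embry
\cite{emb} and Lambert \cite{lam}. These tests fail for unbounded
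operators. The classical substitute, which calls for a semispectral
measure on the complex plane (cf.\ \cite[Theorem 15]{sza}), is hard to
apply to concrete operators.

Composition operators in $L^2$-spaces illustrate this well. Lambert
described the bounded subnormal ones in terms of moments \cite{lam1}
and built their quasinormal extensions over a product space
\cite{lam2}. In the unbounded case the moment condition implies neither
hyponormality \cite{jjs12} nor injectivity \cite{bjjs26}. Its place is
taken by the consistency condition of Budzy\'nski, Jab{\l}o\'nski, Jung
and Stochel, whose sufficiency for subnormality is the main result of
\cite{bjjs15} (Theorem 9 there). The criterion was later carried over
to weighted \cite{bjjs18} and to certain operator-weighted \cite{bdp}
composition operators. The proofs known to us share one plan: lift the
operator to a product space, find the modulus of the lift, check that
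the lift is quasinormal, and invoke the theorem that quasinormal
operators are subnormal \cite[Theorem 2]{stsz}. In \cite{bjjs15} this
takes two lemmas on the Radon-Nikodym derivative of the lift, a theorem
on six equivalent conditions, and the results of \cite{bjjs14} on
injective and quasinormal composition operators.

We prove the full theorem without these tools. We show that an operator
$S$ has a normal extension as soon as $\|Q(\cdot)Sf\|=\|Q(\cdot)Bf\|$
on its domain, where $B$ is some positive selfadjoint operator, possibly
in a larger space, and $Q$ is the spectral measure of $B$ (cf.\ Lemma
\ref{compare}). For a composition operator this equality is the
consistency condition in integrated form. Subnormality therefore
follows before the lift is even known to be well-defined, and the
quasinormality of the lift is a second instance of the same lemma.

Several ingredients are borrowed. The product space comes from
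\cite{lam2,bjjs15}, and the passage from rectangles to arbitrary sets in
Step 3 below is as in \cite[Lemma 6]{bjjs15}. The closest predecessor of
Lemma \ref{compare} is the theorem of Jab{\l}o\'nski, Jung and Stochel
\cite[Theorem 3.1]{jjs13} that the above equality with $B=|S|$
characterizes quasinormality. Part (b) of the lemma is essentially
theirs, and our partial isometry is modeled on theirs. The matrix $W$ is
a form of Halmos's unitary dilation, used as in the textbook proof that
bounded quasinormal operators are subnormal \cite[Problem 195]{hal2}.
What we add is that $B$ need not be the modulus of $S$ and that $S$ need
not be densely defined in the space where $B$ acts. This is what allows
the lemma to be applied to the composition operator itself.

The paper has three parts. The first fixes the notation. The second
contains the lemma (Section \ref{hilb}) and the proof of the criterion
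(Section \ref{cons}). The third, on which that proof does not depend,
treats arbitrary operators (cf.\ Theorem \ref{general}) and weighted
composition operators (cf.\ Corollary \ref{weighted}).

\subsection{Prerequisites}
Put $\rbb_+=[0,\infty)$ and $\rbop=[0,\infty]$, with $0\cdot\infty=0$.
The Borel $\sigma$-algebra of $\rbb_+$ is $\borel{\rbb_+}$, and
$\chi_\varDelta$ is the characteristic function of $\varDelta$. Hilbert
spaces are complex and operators are linear. The symbols $\dz{A}$,
$\jd{A}$ and $\ob{A}$ denote the domain, kernel and range of $A$. A
closed densely defined operator $A$ is {\em normal} if $A^*A=AA^*$, and
{\em quasinormal} if its polar decomposition $A=V|A|$ satisfies
$V|A|\subseteq|A|V$. A densely defined operator is {\em subnormal} if it
has a normal extension in a possibly larger Hilbert space. We use the
spectral theorem freely (cf.\ \cite{bs}).

Let $(X,\ascr,\mu)$ be a $\sigma$-finite measure space and let
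$\phi\colon X\to X$ be {\em nonsingular}, that is, measurable with
$\mu\circ\phi^{-1}\ll\mu$. The Radon-Nikodym derivative
$\hsf_\phi=\D(\mu\circ\phi^{-1})/\D\mu$ satisfies
\begin{align}\label{transport}
\int_X g\circ\phi\,\D\mu=\int_X g\,\hsf_\phi\,\D\mu
\quad\text{for all measurable } g\colon X\to\rbop.
\end{align}
The {\em composition operator} $C_\phi f=f\circ\phi$ has the domain
$\{f\in L^2(\mu)\colon f\circ\phi\in L^2(\mu)\}$. Let
$\mu(\varDelta)<\infty$. By \eqref{transport}, $\chi_\varDelta$ belongs
to $\jd{C_\phi}$ if $\varDelta\subseteq\{\hsf_\phi=0\}$, and is
orthogonal to $\dz{C_\phi}$ if $\varDelta\subseteq\{\hsf_\phi=\infty\}$.
Hence $\hsf_\phi>0$ a.e.\ $[\mu]$ if $C_\phi$ is injective, and
$\hsf_\phi<\infty$ a.e.\ $[\mu]$ if $C_\phi$ is densely defined.

Suppose $C_\phi$ is densely defined, and choose $\hsf_\phi$ finite
everywhere. Intersecting the sets $\{\hsf_\phi\leqslant n\}$ with sets
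of finite measure that increase to $X$, we get $X_n\in\ascr$ such that
\begin{align}\label{exhaust}
X_n\nearrow X \quad\text{and}\quad \mu(\phi^{-1}(X_n))<\infty.
\end{align}
So $\mu$ is $\sigma$-finite on $\phi^{-1}(\ascr)$, and every measurable
$u\colon X\to\rbop$ has a conditional expectation $\esf(u)$ with respect
to $\phi^{-1}(\ascr)$. It equals $v\circ\phi$ a.e.\ $[\mu]$ for a
measurable $v\colon X\to\rbop$ that vanishes on $\{\hsf_\phi=0\}$. This
$v$, which is unique a.e.\ $[\mu]$, is denoted by
$\esf(u)\circ\phi^{-1}$. The definition of $\esf$ and \eqref{transport}
give
\begin{align}\label{condexp}
\int_X (g\circ\phi)\,u\,\D\mu
=\int_X g\,\hsf_\phi\cdot\big(\esf(u)\circ\phi^{-1}\big)\,\D\mu
\quad\text{for all measurable } g\colon X\to\rbop.
\end{align}

Let $(T,\varSigma)$ be a measurable space. A map
$P\colon X\times\varSigma\to[0,1]$ is an {\em $\ascr$-measurable family
of probability measures} if each $P(x,\cdot)$ is a probability measure
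and each $P(\cdot,\sigma)$ is $\ascr$-measurable. By Fubini's theorem
for such families (cf.\ \cite[Section 2.6]{ash}), there is a
$\sigma$-finite measure $\rho$ on $\ascr\otimes\varSigma$ such that
\begin{align}\label{rho}
\int_{X\times T} G\,\D\rho=\int_X\int_T G(x,t)\,P(x,\D t)\,\mu(\D x)
\end{align}
for all measurable $G\colon X\times T\to\rbop$, the inner integral being
measurable in $x$. We view functions on $X$ or on $T$ as functions on
$X\times T$. By \eqref{rho}, this embeds $L^2(\mu)$ isometrically in
$L^2(\rho)$.

\section{A COMPARISON TECHNIQUE IN SUBNORMALITY}
\subsection{\label{hilb}The Hilbert space case}
All the operator theory we need is in the following lemma. The domain of
$S$ is not assumed to be dense or invariant.

\begin{lem}\label{compare}
Let $B$ be a positive selfadjoint operator in a Hilbert space $\kk$ with
spectral measure $Q$. Let $S$ be an operator in $\kk$ such that
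$\dz{S}\subseteq\dz{B}$ and
\begin{align}\label{norms}
\|Q(\omega)Sf\|=\|Q(\omega)Bf\|,
\quad f\in\dz{S},\ \omega\in\borel{\rbb_+}.
\end{align}
Then{\em :}
\begin{enumerate}
\item[(a)] $S$ has a normal extension in $\kk\oplus\kk$, where $\kk$ is
identified with $\kk\oplus\{0\}$,
\item[(b)] if $\dz{S}=\dz{B}$, then $S$ is quasinormal.
\end{enumerate}
\end{lem}

\begin{proof}
Polarizing \eqref{norms} and using $Q(\tau)Q(\omega)=Q(\tau\cap\omega)$,
we get
\begin{align*}
\is{Q(\omega)Sf}{Q(\tau)Sg}=\is{Q(\omega)Bf}{Q(\tau)Bg},
\quad f,g\in\dz{S},\ \omega,\tau\in\borel{\rbb_+}.
\end{align*}
Let $\mm$ be the closed linear span of the vectors $Q(\omega)Bf$, where
$f\in\dz{S}$ and $\omega\in\borel{\rbb_+}$. By the above equality, the
formula
\begin{align*}
VQ(\omega)Bf=Q(\omega)Sf
\end{align*}
defines a partial isometry $V$ on $\kk$ with initial space $\mm$. In
particular, $S\subseteq VB$. The space $\mm$ reduces $Q$, and the
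operators $VQ(\tau)$ and $Q(\tau)V$ agree on the spanning vectors of
$\mm$ and vanish on $\mm^\perp$. Thus $V$ commutes with $Q$, and so does
$V^*$.

(a) Set
\begin{align*}
W=\begin{bmatrix} V & I-VV^*\\ I-V^*V & V^*\end{bmatrix},
\qquad D=B\oplus B,\qquad N=WD.
\end{align*}
Since $VV^*V=V$, the operator $W$ is unitary. It commutes with
$Q\oplus Q$, so $WDW^*=D$. Hence $N$ is closed and densely defined, and
$N^*N=D^2=WD^2W^*=NN^*$. If $f\in\dz{S}$, then $Bf\in\mm$, and therefore
$N(f\oplus0)=Sf\oplus0$.

(b) Now $S=VB$ and $\mm=\overline{\ob{B}}$. The graph norms of $S$ and
$B$ coincide, so $S$ is closed. As $S^*S=BV^*VB=B^2$ and
$\jd{V}=\jd{B}=\jd{S}$, the polar decomposition of $S$ is $VB$. Finally,
$VB\subseteq BV$ because $V$ commutes with $Q$.
\end{proof}

\subsection{\label{cons}The consistency condition}
The setting of this section is as follows.
\begin{align}\label{stand}
\begin{minipage}{68ex}
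$\phi$ is a nonsingular transformation of a $\sigma$-finite measure
space $(X,\ascr,\mu)$ with $C_\phi$ densely defined, $P$ is an
$\ascr$-measurable family of probability measures on a measurable space
$(T,\varSigma)$, and $\zeta\colon T\to\rbop$ is $\varSigma$-measurable.
The measure $\rho$ is given by \eqref{rho}, and
$\varPhi(x,t)=(\phi(x),t)$ for $(x,t)\in X\times T$.
\end{minipage}
\end{align}
The map $\varPhi$ is measurable, since preimages of measurable
rectangles are measurable rectangles. The two forms of the consistency
condition in \cite{bjjs15} require that, for each $\sigma\in\varSigma$
and for $\mu$-a.e.\ $x\in X$,
\begin{gather}
\tag{CC$_\zeta$}\label{cc}
\esf(P(\cdot,\sigma))(x)
=\frac{\int_\sigma\zeta(t)\,P(\phi(x),\D t)}{\hsf_\phi(\phi(x))},
\\
\tag{CC$_\zeta^{-1}$}\label{cci}
\hsf_\phi(x)\,\big(\esf(P(\cdot,\sigma))\circ\phi^{-1}\big)(x)
=\int_\sigma\zeta(t)\,P(x,\D t).
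\end{gather}
We can now prove the criterion.

\begin{thm}[{\cite[Theorem 9]{bjjs15}}]\label{main}
Under \eqref{stand}, the following conditions are equivalent{\em :}
\begin{enumerate}
\item[(i)] \eqref{cci} is satisfied,
\item[(ii)] \eqref{cc} is satisfied and $C_\phi$ is injective.
\end{enumerate}
Either of them implies that $C_\phi$ is subnormal, that $\varPhi$ is
nonsingular with respect to $\rho$, and that $C_\varPhi$ is a
quasinormal extension of $C_\phi$.
\end{thm}

\begin{proof}
{\em Step} 1. {\em The two conditions.}
Let $a_\sigma(x)$ and $b_\sigma(x)$ be the left and right sides of
\eqref{cci}. By \eqref{transport}, $\mu(\phi^{-1}(\varDelta))=0$ if and
only if $\hsf_\phi=0$ a.e.\ $[\mu]$ on $\varDelta$. Taking
$\varDelta=\{\hsf_\phi=0\}$, we see that the denominator in \eqref{cc}
is positive a.e.\ $[\mu]$, so \eqref{cc} says that
$a_\sigma\circ\phi=b_\sigma\circ\phi$ a.e.\ $[\mu]$. Taking
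$\varDelta=\{a_\sigma\neq b_\sigma\}$, we see that this means
$a_\sigma=b_\sigma$ a.e.\ $[\mu]$ on $\{\hsf_\phi>0\}$. Thus (ii)
implies (i), and (i) implies \eqref{cc}. From now on we assume (i).

{\em Step} 2. {\em $C_\phi$ is injective and subnormal.}
For measurable $g\colon X\to\rbop$ and $\sigma\in\varSigma$,
\eqref{condexp} and (i) give
$\int_X(g\circ\phi)P(\cdot,\sigma)\,\D\mu=\int_X g\,b_\sigma\,\D\mu$.
By \eqref{rho}, this is the equality
\begin{align}\label{key}
\int_{X\times T}G\circ\varPhi\,\D\rho=\int_{X\times T}\zeta\,G\,\D\rho
\end{align}
for $G(x,t)=g(x)\chi_\sigma(t)$. The choice $G=\chi_{X\times\{\zeta=0\}}$
shows that $\zeta>0$ a.e.\ $[\rho]$. The choice $G=\chi_{X_n\times T}$
and \eqref{exhaust} show that $\zeta<\infty$ a.e.\ $[\rho]$. So
multiplication by $\sqrt\zeta$ is an injective positive selfadjoint
operator $B$ in $L^2(\rho)$. Its spectral projection $Q(\omega)$ is
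multiplication by $\chi_\omega(\sqrt\zeta)$, a function of $t$ alone.

For $f\in\dz{C_\phi}$, put $G=\chi_\omega(\sqrt\zeta)\,|f|^2$ in
\eqref{key}. With $\omega=\rbb_+$ we get $f\in\dz{B}$ and
$\|C_\phi f\|=\|Bf\|$. Hence $C_\phi$ is injective, which completes the
proof that (i) implies (ii). With arbitrary $\omega$ we get
\eqref{norms} for $S=C_\phi$, regarded as an operator in $L^2(\rho)$. By
Lemma \ref{compare}(a), $C_\phi$ is subnormal.

{\em Step} 3. {\em The extension $C_\varPhi$.}
By \eqref{key} and \eqref{exhaust}, the measures $\rho\circ\varPhi^{-1}$
and $\zeta\,\D\rho$ agree on measurable rectangles and are finite on the
rectangles $X_n\times T\nearrow X\times T$. They are therefore equal, by
Dynkin's $\pi$-$\lambda$ theorem. Consequently, $\varPhi$ is nonsingular
and \eqref{key} holds for every measurable $G\colon X\times T\to\rbop$.
Putting $G=\chi_\omega(\sqrt\zeta)\,|F|^2$ with $F\in L^2(\rho)$, we get
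$\dz{C_\varPhi}=\dz{B}$ and \eqref{norms} for $S=C_\varPhi$. By Lemma
\ref{compare}(b), $C_\varPhi$ is quasinormal. It extends $C_\phi$
because $f\circ\varPhi=f\circ\phi$ for every function $f$ on $X$.
\end{proof}

\begin{rem}
Step 3 is needed only for the assertions about $\varPhi$. It also makes
a normal extension of $C_\phi$ explicit. For $S=C_\varPhi$, the operator
$V$ of Lemma \ref{compare} is the isometry
$VF=\zeta^{-1/2}\,(F\circ\varPhi)$, and $W(B\oplus B)$ is a normal
extension of both $C_\varPhi$ and $C_\phi$.
\end{rem}

\section{APPLICATIONS}
\subsection{The general case}
A {\em semispectral measure} in a Hilbert space $\hh$ is a weakly
countably additive map $\varTheta$ from $\borel{\rbb_+}$ to the bounded
positive operators on $\hh$ with $\varTheta(\rbb_+)=I$. Naimark's
dilation theorem (cf.\ \cite{mlak}) states that every such $\varTheta$
is the compression to $\hh$ of a spectral measure on $\borel{\rbb_+}$
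acting in a Hilbert space $\kk\supseteq\hh$. With this dilation in place
of $L^2(\rho)$, Step 2 works for any operator.

\begin{thm}\label{general}
A densely defined operator $S$ in $\hh$ is subnormal if and only if
there is a semispectral measure $\varTheta$ in $\hh$ such that
\begin{align}\label{occ}
\is{\varTheta(\sigma)Sf}{Sf}=\int_\sigma t\,\is{\varTheta(\D t)f}{f},
\quad f\in\dz{S},\ \sigma\in\borel{\rbb_+}.
\end{align}
\end{thm}

\begin{proof}
If $N$ is a normal extension of $S$ and $R$ is the spectral measure of
$N^*N$, then $\|R(\sigma)Nf\|^2=\int_\sigma t\,\is{R(\D t)f}{f}$ for
$f\in\dz{N}$. So the compression of $R$ to $\hh$ satisfies \eqref{occ}.

Conversely, let $R$ be a Naimark dilation of $\varTheta$ and let
$B=\int_{\rbb_+}\sqrt t\,R(\D t)$. For $\sigma=\rbb_+$, \eqref{occ}
gives $\dz{S}\subseteq\dz{B}$. For arbitrary $\sigma$ it reads
$\|R(\sigma)Sf\|^2=\|R(\sigma)Bf\|^2$. The spectral projections of $B$
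are of the form $R(\sigma)$, so Lemma \ref{compare}(a) applies.
\end{proof}

For bounded $S$, iterating \eqref{occ} gives
$S^{*n}S^n=\int_{\rbb_+}t^n\,\varTheta(\D t)$, which is Embry's
condition \cite{emb}. Theorem \ref{general} is thus a one-step form of
her theorem that needs no invariant domain. We have not found it stated
in the literature. When $T=\rbb_+$ and $\zeta(t)=t$, the condition
\eqref{cci} yields \eqref{occ} for $S=C_\phi$, with $\varTheta(\sigma)$
the operator of multiplication by $P(\cdot,\sigma)$.

\subsection{The weighted case}
Let $(X,\ascr,\mu)$ be a $\sigma$-finite measure space, let
$\phi\colon X\to X$ and $w\colon X\to\mathbb C$ be measurable, and put
$\D\mu_w=|w|^2\,\D\mu$. Assume that $\mu_w\circ\phi^{-1}\ll\mu$, with
Radon-Nikodym derivative $\hsf_{\phi,w}$. The {\em weighted composition
operator} $C_{\phi,w}f=w\cdot(f\circ\phi)$ acts in $L^2(\mu)$ on its
maximal domain. If it is densely defined, then, as before,
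$\hsf_{\phi,w}<\infty$ a.e.\ $[\mu]$, and the conditional expectation
$\esf_{\phi,w}$ with respect to $\phi^{-1}(\ascr)$ and $\mu_w$ exists.
We recover the main criterion of \cite{bjjs18}.

\begin{cor}\label{weighted}
Suppose $C_{\phi,w}$ is densely defined and $\hsf_{\phi,w}>0$ a.e.\
$[\mu_w]$. If an $\ascr$-measurable family $P$ of Borel probability
measures on $\rbb_+$ satisfies
\begin{align*}
\esf_{\phi,w}(P(\cdot,\sigma))(x)
=\frac{\int_\sigma t\,P(\phi(x),\D t)}{\hsf_{\phi,w}(\phi(x))}
\text{ for $\mu_w$-a.e.\ $x\in X$},\quad\sigma\in\borel{\rbb_+},
\end{align*}
then $C_{\phi,w}$ is subnormal.
\end{cor}

\begin{proof}
Both $Z=\{\hsf_{\phi,w}=0\}$ and $\phi^{-1}(Z)$ are $\mu_w$-null. So the
hypothesis is unaffected if, for $x\in Z$, we replace $P(x,\cdot)$ by
the unit mass at $0$. Then $b_\sigma(x)=\int_\sigma t\,P(x,\D t)$
vanishes on $Z$. Let $\varTheta(\sigma)$ be multiplication by
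$P(\cdot,\sigma)$ in $L^2(\mu)$. This is a semispectral measure, and for
$f\in\dz{C_{\phi,w}}$,
\begin{align*}
\is{\varTheta(\sigma)C_{\phi,w}f}{C_{\phi,w}f}
&=\int_X|f\circ\phi|^2P(\cdot,\sigma)\,\D\mu_w
=\int_X\frac{(|f|^2\,b_\sigma)\circ\phi}{\hsf_{\phi,w}\circ\phi}\,\D\mu_w
\\
&=\int_{X\setminus Z}|f|^2\,b_\sigma\,\D\mu
=\int_\sigma t\,\is{\varTheta(\D t)f}{f}.
\end{align*}
The conclusion follows from Theorem \ref{general}.
\end{proof}

\end{document}
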